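\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Lip}{\operatorname{Lip}}
\newenvironment{pf}[1][Proof]{\par\noindent\textbf{#1.}\ }{\hfill$\blacksquare$\par\medskip}

\begin{document}

\begin{center}
{\Large\textbf{Exponential Mixing for the Stochastic\\[1mm] Degasperis-Procesi Equation}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
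\end{center}

\begin{abstract}
We consider the Stochastic Degasperis-Procesi (SDP) equation on the circle, with an additive noise and with neither viscosity nor damping. For each value of the spatial mean, we prove that entropy solutions have a unique stationary measure and converge to it in law exponentially fast, uniformly over all bounded initial data. Noise on one pair of Fourier modes suffices. The stationary solution has shocks almost surely, the shocks dissipate exactly the energy supplied by the noise, and the structure functions obey the scaling laws of Burgers turbulence.
\end{abstract}

\section{Introduction}

The Degasperis-Procesi (DP) equation \cite{DP}
\[
\p_tu-\p^3_{xxt}u+4u\,\p_xu=3\,\p_xu\,\p^2_{xx}u+u\,\p^3_{xxx}u
\]
describes shallow water waves that can break. Inverting $1-\p_{xx}^2$ turns it into a conservation law coupled to an elliptic equation,
\[
\p_tu+u\,\p_xu+\p_x\mathrm p=0,\qquad (1-\p^2_{xx})\,\mathrm p=\tfrac32u^2 .
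\]
In terms of the operators
\[
G=(1-\p^2_{xx})^{-1},\qquad \Lambda=1+3G,
\]
this system is $\p_tu+\Lambda\p_x(u^2/2)=0$. In particular, smooth solutions conserve the energy $\frac12\int u\,\Lambda^{-1}u\,dx$.

The equation is completely integrable \cite{DHH}, and yet it produces shocks. Coclite and Karlsen developed the theory of its entropy solutions on the line \cite{CK06,CK07} and on the circle \cite{CK15}, where they also studied the long-time behaviour. Lundmark \cite{Lu} found the explicit discontinuous solutions called shock-peakons, and a periodic one appears in \cite{ELY}. Criteria for wave breaking are given in \cite{Br} on the circle and in \cite{LYY} on the line.

For the SDP equation, strong solutions with a linear multiplicative noise were treated in \cite{CG}. Arruda, Chemetov and Cipriano \cite{ACC} constructed discontinuous entropy solutions on the line with an additive noise (see \cite{CC} for a multiplicative one), and proposed their use in studying the statistics of shock-peakons. The first question of such a theory is whether a statistical equilibrium exists and attracts all solutions. Even existence is not evident. The noise supplies energy at a constant rate, while the unforced equation has periodic travelling waves of arbitrarily large amplitude that never dissipate.

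We answer this question for the periodic model
\begin{equation}\label{SDP}
\left\{\begin{array}{l}
du=-(u\,\p_xu+\p_x\mathrm p)\,dt+d\W_t,\vspace{1mm}\\
(1-\p^2_{xx})\,\mathrm p=\frac32u^2 .
\end{array}\right.
\end{equation}
For each value of the conserved mean there is exactly one equilibrium, and it attracts all solutions at an exponential rate (Theorem \ref{main}). The noise may have any intensity and may act on two modes only. Theorem \ref{stat} describes the shocks and the small scales of the equilibrium.

The closest results concern the inviscid Burgers equation. Its stationary measure was constructed by E, Khanin, Mazel and Sinai \cite{EKMS}, exponential convergence is proved in \cite{Bo}, and the scaling laws in \cite{BKu,GK}. Other local scalar conservation laws are treated in \cite{DV}. These works rest on the $L^1$-contraction property or on a variational principle with a prescribed potential, and the pressure in \eqref{SDP} destroys both. The mixing theories for degenerate noise \cite{HM06,HM08,KNS} require a dissipative equation with a smooth solution map, which \eqref{SDP} does not have. Mixing for the Euler equation is obtained in \cite{BFZ} under large damping. For equations of Camassa-Holm type, stationary measures have been obtained with a linear multiplicative noise \cite{LYZ} or after stabilization \cite{CG26}. We know of no earlier result on equilibria of \eqref{SDP}.

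We write \eqref{SDP} as a Hamilton-Jacobi equation whose drift contains both the pressure and the noise. The proof then has three parts.

First, the solution at positive times is bounded independently of the initial data. This uses a quantity that is monotone along characteristics. The quantity comes from \cite{LL}, and its monotonicity for unforced strong solutions on the line is proved in \cite{LYY}. We show that, on the circle, it forces the characteristics of any large solution to collide.

Second, when the drift is frozen, the equation contracts $L^1$ distances strictly in expectation. Indeed, the noise can create a shock-peakon that absorbs all characteristics outside a prescribed arc. The use of three disjoint arcs is borrowed from Boritchev and Khanin \cite{BK}, and the control argument follows \cite{AS,GHM}.

Third, the error made by freezing the drift is cancelled by a shift of the forced modes. This follows the strategy of \cite{HM06,HM08}, with a qualitative density statement in the spirit of \cite{KNS}. The new point is that we never differentiate the solution map. The Lie brackets are realized by changes of the space variable, which are compatible with shocks.

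Section 2 states the results. Section 3 constructs the solution and proves the a priori estimates. Sections 4 and 5 contain the control and compensation arguments, and Section 6 concludes the proofs.

\section{Formulation of the problem}

Fix a period $L>0$ and a mean $\kappa\in\R$, and put $\T=\R/L\mathbb Z$ and $\T_T=(0,T)\times\T$. We write $\|\cdot\|_r$ for the norm of $L^r(\T)$, $\|\cdot\|_{BV}$ for the sum of the supremum norm and the total variation, and $\dot H^3$ for the functions in $H^3(\T)$ with zero mean. The operators $\Lambda$ and $\Lambda^{-1}=1-3(4-\p^2_{xx})^{-1}$ are bounded on $L^r$ and on $BV$. Let $K(u)\in[0,\infty]$ be the least $K\geqslant0$ such that $\p_xu\leqslant K$ in distributions. We set
\[
X=\Big\{u\in L^\infty(\T):\ \frac1L\int_\T u\,dx=\kappa\Big\},\qquad X_R=\{u\in X:\ K(u)\leqslant R\},
\]
and give $X$ the $L^1$ metric. Each $X_R$ is convex, compact, and bounded in $BV$ by $C(1+R)$.

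Let $\alpha=2\pi/L$ and $F_k=\operatorname{span}\{\cos k\alpha x,\sin k\alpha x\}$. The noise is defined on a probability space $(\Omega,\mathcal F,P)$ by
\begin{equation}\label{noise}
\W_t=\sum_{k\in\mathcal Z}\sigma_k\big(\beta_k(t)\cos k\alpha x+\tilde\beta_k(t)\sin k\alpha x\big)+\W^\circ_t,\qquad \gcd\mathcal Z=1 .
\end{equation}
Here $\mathcal Z$ is a finite set of positive integers, $\sigma_k>0$, and $\beta_k,\tilde\beta_k$ are independent Brownian motions. The process $\W^\circ$ is any Wiener process in $\dot H^3$ independent of them. The choice $\mathcal Z=\{1\}$, $\W^\circ=0$ is allowed.

\begin{definition}\label{def}
Let $u_0\in X$, and let $W\in C([0,T];\dot H^3)$ with $W(0)=0$. A function $u\in L^\infty(\T_T)\cap C([0,T];L^1)$ with $u(0)=u_0$ is an entropy solution driven by $W$ if
\[
\p_t(u-W)+\Lambda\p_x(u^2/2)=0\quad\text{in }\cD'(\T_T),\qquad \sup_{0<t\leqslant T}t\,K(u(t))<\infty .
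\]
A solution of \eqref{SDP} is a process that is almost surely an entropy solution driven by $\W$, for every $T$.
\end{definition}

The last condition is Ole\u{\i}nik's form of the entropy condition. For bounded solutions it is equivalent to the Kruzhkov inequalities for $u-W$ used in \cite{ACC}; compare \cite{CK07}.

Our main result is the following.

\begin{theorem}\label{main}
Assume \eqref{noise}. For every $u_0\in X$, equation \eqref{SDP} has a unique solution. It is adapted and defines a Markov semigroup $\cP_t\phi(u_0)=\E\phi(u(t))$ on $X$. This semigroup has exactly one stationary probability measure $\mu$. There are constants $c,C>0$, depending only on $L$, $\kappa$ and the law of $\W$, such that $\int e^{cK(u)^2}d\mu\leqslant C$ and
\begin{equation}\label{mix}
\sup_{u_0\in X}\Big|\E\phi(u(t))-\int_X\phi\,d\mu\Big|\leqslant Ce^{-ct},\qquad t\geqslant2,
\end{equation}
for every $\phi:X\to\R$ that is $1$-Lipschitz for the $L^1$ norm.
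\end{theorem}

To describe $\mu$, put $\delta_\ell u=u(\cdot+\ell)-u$ and
\[
B(\ell)=\E\int_\T\W_1(x+\ell)\,(\Lambda^{-1}\W_1)(x)\,dx,\qquad S_r(\ell)=\int_X\|\delta_\ell u\|_r^r\,d\mu .
\]

\begin{theorem}\label{stat}
Assume \eqref{noise}.

(i) For all $u_0\in X$ and $t\geqslant2$, the probability that $u(t)$ has no jump is at most $Ce^{-ct}$. In particular, $\mu$-almost every $u$ has a shock.

(ii) For every $\ell$,
\begin{equation}\label{45}
\int_X\int_\T(\delta_\ell u)^3\,dx\,d\mu=-6\int_0^\ell B(s)\,ds .
\end{equation}
Moreover,
\begin{equation}\label{balance}
\int_X\sum_{x\in\T}\frac{|u(x+)-u(x-)|^3}{12}\,d\mu=\frac{B(0)}2 .
\end{equation}

(iii) For every $r>0$ and all small $\ell>0$,
\[
c_r\,\ell^{\min(r,1)}\leqslant S_r(\ell)\leqslant C_r\,\ell^{\min(r,1)},\qquad 0<c_r\leqslant C_r<\infty .
\]
\end{theorem}

Identity \eqref{45} is the analogue of Kolmogorov's $4/5$ law. In \eqref{balance}, the left side is the mean rate at which shocks dissipate energy, and the right side is the rate at which the noise supplies it.

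\section{Existence of the solution and a priori estimates}

Put $V=\kappa+W$ and $y=\Lambda^{-1}(u-V)$. Then $y$ has zero mean and $\p_ty+\p_x(u^2/2)=0$. Hence $y=\p_xY$, where the periodic function $Y$ solves
\begin{equation}\label{HJ}
\p_tY+\tfrac12u^2=0,\qquad u=\p_xY+a,\qquad a=3G\p_xY+V .
\end{equation}
We normalize $Y_0=Y(0)$ to have zero mean.

\subsection{The frozen problem}

We first regard the drift $a\in C([0,T];C^1)\cap L^\infty(0,T;W^{2,\infty})$ as given. For a Lipschitz function $Y_0$ on $\T$, define
\begin{equation}\label{LO}
Y(t,x)=\min_{\gamma(t)=x}\Big\{Y_0(\gamma(0))+\int_0^t\big(\tfrac12\dot\gamma^2-a(s,\gamma)\dot\gamma\big)\,ds\Big\},
\end{equation}
where $\gamma\in H^1(0,t;\R)$, and set $y=\p_xY$, $y_0=\p_xY_0$ and $u=y+a$. A curve that attains the minimum for some $x$ is called a \emph{minimizer} on $[0,t]$.

\begin{lemma}\label{frozen}
(a) $Y$ is the only Lipschitz function with $Y(0)=Y_0$, $\p_tY+\frac12u^2=0$ a.e., and $K(y(t))\leqslant C/t$. Its derivative $y\in C([0,T];L^1)$ is the Kruzhkov solution of $\p_ty+\p_x(u^2/2)=0$. The map $y_0\mapsto y(t)$ does not increase $L^1$ distances, and $\frac d{dt}\int y^2\,dx\leqslant-\int u^2\p_xa\,dx$.

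(b) Restrictions of minimizers are minimizers, and distinct minimizers on $[0,t]$ do not meet at times in $(0,t)$. Along a minimizer, $\xi=\dot\gamma-a(s,\gamma)$ satisfies
\[
\dot\xi=-(\xi+a)\,\p_xa,\qquad |\xi(0)|\leqslant\|y_0\|_\infty .
\]
For $0<s<t$, the function $y$ is continuous at $(s,\gamma(s))$ and equals $\xi(s)$ there. If $s=t$, or if $s=0$ and $K(y_0)<\infty$, then $\xi(s)$ lies between the one-sided limits of $y(s,\cdot)$ at $\gamma(s)$.

(c) If $\|a(t)\|_{W^{2,\infty}}\leqslant A$ and $|u|\leqslant A$, then $K(y(t))\leqslant2A+\min\{K(y_0),1/t\}$.

(d) If $\tilde Y$ corresponds to $(\tilde Y_0,\tilde a)$, then
\[
\|Y(t)-\tilde Y(t)\|_\infty\leqslant\|Y_0-\tilde Y_0\|_\infty+\int_0^t\Big(\|u\|_\infty\|a-\tilde a\|_\infty+\tfrac12\|a-\tilde a\|_\infty^2\Big)ds .
\]
If $(Y_{0,n},a_n)\to(Y_0,a)$ uniformly, then any sequence of corresponding minimizers on $[0,t]$ has, modulo $L$, a subsequence converging uniformly to a minimizer.
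\end{lemma}

\begin{pf}
Parts (a) and (b) are classical; see \cite{CS,Kr} and, for coefficients that are rough in time, \cite{EKMS}. Their proofs use uniqueness for Hamilton's equations and semiconcavity in $x$, and involve no time derivative of $a$. The last inequality in (a) is the entropy inequality for $y^2$, integrated over $\T$.

For (c), take minimizers $\gamma_1<\gamma_2$ and put $n=(\xi_2-\xi_1)/(\gamma_2-\gamma_1)$. By (b), $\dot n\leqslant-(n-A)^2+A^2$ when $n\geqslant A$. Hence $\dot n\leqslant-(n-2A)^2$ when $n\geqslant2A$, which gives the claim.

For (d), note that $Y$ solves the equation with drift $\tilde a$, in the viscosity sense, up to an error bounded by the integrand. The estimate is therefore the comparison principle. The minimizers $\gamma_n$ have bounded action, so $\dot\gamma_n$ is bounded in $L^2$. The action is lower semicontinuous under the resulting convergence, and $Y_n\to Y$ uniformly. Thus every limit is a minimizer.
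\end{pf}

\subsection{Estimates uniform in the initial data}

A solution of \eqref{HJ} will mean a Lipschitz function $Y$ that is given by \eqref{LO} with its own drift $a=3G\p_xY+V$. For $V=\kappa+W$, Lemma \ref{frozen}(a) shows that this is equivalent to Definition \ref{def}. We shall use three symmetries of \eqref{HJ}:
\begin{itemize}
\item the scaling $(Y,V)(t,x)\mapsto\lambda\,(Y,V)(\lambda t,x)$, $\lambda>0$;
\item the reflection $(Y,V)(t,x)\mapsto(Y,-V)(t,-x)$;
\item the substitution $(y,V)\mapsto(y+\Lambda^{-1}\psi,V-\psi)$, for $\psi\in\dot H^3$ independent of $t$.
\end{itemize}
The last one leaves $u$ unchanged and adds a total derivative to the Lagrangian. Therefore restarting the equation at a later time does not change the minimizers.

\begin{lemma}\label{apriori}
Let $Y_0$ be Lipschitz, $V\in C([0,T];C^2)$ and $\rho=\sup_t\|V(t)\|_{C^2}$. Then \eqref{HJ} has a unique solution on $[0,T]$, and
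\begin{equation}\label{univ}
\|u(t)\|_\infty+K(u(t))\leqslant C\Big(\rho+\min\Big\{\frac1t,\ \|y_0\|_\infty+K(y_0)\Big\}\Big),
\end{equation}
with $C$ depending only on $L$. Also $\|u(t)\|_\infty\leqslant C(\rho+\|y_0\|_\infty)$. The map $(Y_0,V)\mapsto(Y,a)$ is continuous when all four functions are measured in the uniform norm.
\end{lemma}

\begin{pf}
\emph{Step 1. Local solution.} Put $m(t)=\|y(t)\|_\infty$. Since $\p^2_{xx}G=G-1$, the drift is continuous in time with values in $C^1$, and
\[
\|a\|_{W^{2,\infty}}\leqslant C(m+\rho),\qquad \|a-\tilde a\|_\infty\leqslant C\|Y-\tilde Y\|_\infty+\|V-\tilde V\|_\infty .
\]
Let $M=2(m(0)+\rho)$ and $\tau=c/M$ with $c$ small. By Lemma \ref{frozen}(b),(d), solving the frozen problem is a contraction in the uniform norm on the set of continuous functions on $[0,\tau]\times\T$ with $\|\p_xY\|_\infty\leqslant M$. This gives a solution, which continues as long as $m$ is bounded. By Lemma \ref{frozen}(b),
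\begin{equation}\label{ode}
m(t)\leqslant m(0)+C\int_0^t(m+\rho)^2ds .
\end{equation}
Uniqueness and continuous dependence follow from Lemma \ref{frozen}(d) and Gronwall's lemma. That estimate involves only one of the two velocities, so no uniform Lipschitz bound on the perturbed data is needed.

\emph{Step 2. Rescaling.} We claim that $m(t)\leqslant C(\rho+1/t)$. Let $Q$ be the supremum of $m(t)/(\rho+1/t)$ over a compact interval of existence. Choose $t_*$ where the quotient is at least $Q/2$, and rescale so that $m(t_*)=1$. Then $\rho+1/t_*\leqslant2/Q$, and $m\leqslant4$ on $[t_*/2,t_*]$. Given $\Theta\geqslant1$, suppose that $Q\geqslant4\Theta$. After a translation in time we have
\[
m\leqslant4\ \text{ on }[0,\Theta],\qquad m(\Theta)=1,\qquad \rho\leqslant2/Q .
\]
We show that this is impossible if first $\Theta$ and then $Q$ are large. The constants below depend only on $L$.

By Lemma \ref{frozen}(c), $K(y(\Theta))\leqslant C$. Hence $|y(\Theta)|\geqslant1/2$ on an interval of length $c$, and $\mathcal H=\int y\,\Lambda y\,dx$ satisfies $\mathcal H(\Theta)\geqslant c$. Lemma \ref{frozen}(a) and the identity $\frac d{dt}\int3y\,Gy\,dx=\int u^2\,\p_x(3Gy)\,dx$ give
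\[
\dot{\mathcal H}\leqslant-\int u^2\p_xV\,dx\leqslant C\rho .
\]
Thus $\mathcal H\geqslant c/2$ on $[0,\Theta]$ when $Q$ is large.

\emph{Step 3. Collision of characteristics.} Set
\[
z=\Lambda y=u-V,\qquad b=(2-\p_x)^{-1}z,\qquad g=3b-z=(2+\p_x)(1-\p_x)^{-1}y .
\]
Then $g$ is bounded, $\int g\,dx=0$, and $\int g^2dx=\mathcal H$ by Parseval's identity. With $\mathrm p=\frac32Gu^2$ we have
\[
3\p_tb=\tfrac32u^2-\mathrm p-2\p_x\mathrm p,\qquad 3\p_xb=2g-z .
\]
Along a minimizer, Lemma \ref{frozen}(b) gives $\dot z=-\p_x\mathrm p-u\,\p_xV$. The chain rule applies to $b$ there, because $u$ is continuous at the points of the curve. Therefore
\[
\dot g=\tfrac32u^2+u(2g-z)-\tfrac32(1-\p_x)^{-1}u^2+u\,\p_xV .
\]
Since $\p_xb=g-b$, we have $z^2-g^2=(1-\p_x)(3b^2)$, that is,
\[
(1-\p_x)^{-1}z^2=\tfrac13(z+g)^2+(1-\p_x)^{-1}g^2 .
\]
Using $u=z+O(\rho)$, we obtain
\[
\dot g=ug-\tfrac12g^2-\tfrac32(1-\p_x)^{-1}g^2+O(\rho).
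\]
Now $(1-\p_x)^{-1}g^2(x)=\int_0^\infty e^{-s}g^2(x+s)\,ds\geqslant e^{-L}\mathcal H$, and $\dot\gamma=u$. Hence, for large $Q$,
\[
\frac d{dt}\big(e^{-\gamma}g\big)\leqslant-c\,e^{-\gamma}\qquad\text{on }(0,\Theta).
\]
As $g(\Theta)$ has zero mean, it is nonnegative at some point of continuity. Integrating along a minimizer $\gamma$ that ends there gives the first of the inequalities
\[
\int_0^\Theta e^{\gamma(0)-\gamma(t)}dt\leqslant C,\qquad \int_0^\Theta e^{\tilde\gamma(t)-\tilde\gamma(0)}dt\leqslant C .
\]
The reflection gives the second, for some minimizer $\tilde\gamma$. Minimizers do not cross on $\T$, so $\gamma-\tilde\gamma$ varies by at most $L$. The Cauchy-Schwarz inequality now yields $\Theta e^{-L/2}\leqslant C$, which is false for large $\Theta$. This proves the claim, and with it global existence.

\emph{Step 4. Conclusion.} Using Step 1 for $t\leqslant c/M$ and the claim for later times, we get $m(t)\leqslant C(\rho+m(0))$. Lemma \ref{frozen}(c), applied on $[t/2,t]$ and on $[0,t]$, then gives \eqref{univ}.
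\end{pf}

For $t>0$, uniform convergence of $Y(t)$ together with \eqref{univ} implies convergence of $u(t)$ in $L^1$. Hence $u(t)$ is a continuous function of $u_0\in X$ and of the path $W|_{[0,t]}$. It follows that the solution of \eqref{SDP} exists, is unique and adapted, and defines a Feller Markov semigroup on $X$.

\subsection{Stability in $L^1$}

The next lemma is a standard duality argument for one-sided Lipschitz fields; compare \cite{BJ}.

\begin{lemma}\label{transport}
Let $v\in L^\infty(\T_T)$ with $\p_xv\leqslant K$. The flows of the mollifications of $v$ converge uniformly to a map $\Phi^v_t$. If $v_n\to v$ in $L^1$ and $\p_xv_n\leqslant K$, then $\Phi^{v_n}\to\Phi^v$ uniformly. If $\Psi$ is Lipschitz and $\p_t\Psi+v\,\p_x\Psi=r$ a.e., then
\[
\|\p_x\Psi(t)\|_1\leqslant\|\p_x\Psi(0)\|_1+\int_0^t\|r\|_{BV}\,ds .
\]
When $r=0$, the measure $\p_x\Psi(t)\,dx$ is the image of $\p_x\Psi(0)\,dx$ under $\Phi^v_t$.
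\end{lemma}

\begin{pf}
Let $v,\tilde v$ be smooth fields with $\p_xv,\p_x\tilde v\leqslant K$, and let $0<\delta<L$. If $x-\tilde x\geqslant\delta$, averaging over $(\tilde x,\tilde x+\delta)$ gives
\[
v(x)-\tilde v(\tilde x)\leqslant K(x-\tilde x)+\delta^{-1}\|v-\tilde v\|_1 .
\]
Thus their flows differ by at most $e^{KT}(\delta+\delta^{-1}\|v-\tilde v\|_{L^1(\T_T)})$. This proves the assertions about flows.

Let $v_j$ be the mollifications, and solve $\p_s\varphi_j+v_j\p_x\varphi_j=0$ backwards from a smooth $\varphi$ at time $t$. Then $|\varphi_j|\leqslant\|\varphi\|_\infty$, $|\p_x\varphi_j|\leqslant e^{KT}\|\varphi'\|_\infty$, and
\[
\frac d{ds}\int\varphi_j\,\p_x\Psi\,dx=\int(v-v_j)\,\p_x\Psi\,\p_x\varphi_j\,dx-\int r\,\p_x\varphi_j\,dx .
\]
Integrate in time and let $j\to\infty$.
\end{pf}

From now on the basic time interval is $[0,2]$. We put
\[
|h|_*=\int_0^2\|h(t)\|_{W^{1,1}}dt,\qquad \|w\|_\Lambda=\|\Lambda^{-1}w\|_1 .
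\]
The norm $\|\cdot\|_\Lambda$ is equivalent to $\|\cdot\|_1$.

\begin{lemma}\label{stab}
For $i=1,2$, let $Y^i$ be Lipschitz, let $u^i=\Lambda\p_xY^i+V^i$, and let $\p_tY^i+\frac12(u^i)^2=r^i$ a.e. Suppose that $\p_xu^i$ is bounded above and $\|u^i(t)\|_{BV}\leqslant M$. Then $\Psi=Y^1-Y^2$ satisfies, for $t\leqslant2$,
\[
\|\p_x\Psi(t)\|_1\leqslant e^{CM}\Big(\|\p_x\Psi(0)\|_1+|V^1-V^2|_*+\int_0^2\|r^1-r^2\|_{BV}\,ds\Big).
\]
\end{lemma}

\begin{pf}
With $v=(u^1+u^2)/2$ we have
\[
\p_t\Psi+v\,\p_x\Psi=r^1-r^2-v\,(3G\p_x\Psi+V^1-V^2).
\]
The last term has $BV$ norm at most $CM(\|\p_x\Psi\|_1+\|V^1-V^2\|_{W^{1,1}})$. Apply Lemma \ref{transport} and Gronwall's lemma.
\end{pf}

Let $\mathbb W$ be the space of paths $W\in C([0,2];\dot H^3)$ with $W(0)=0$, with its supremum norm $\|W\|$. Write $S(v,W)=y(2)$ for the solution with initial value $u_0=v$ driven by $W$. Lemmas \ref{apriori} and \ref{stab} provide a constant $C_1=C_1(L,\kappa)$ such that, for every $u_0\in X$,
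\begin{equation}\label{Kb}
K(u(t))\leqslant C_1\Big(1+\sup_{s\leqslant t}\|W(s)\|_{H^3}\Big),\qquad \tfrac12\leqslant t\leqslant2,
\end{equation}
and such that, for $v,\tilde v\in X_R$ and $\|W-\tilde W\|\leqslant1$,
\begin{equation}\label{Lb}
\|S(v,W)-S(\tilde v,\tilde W)\|_1\leqslant e^{C_1(1+R+\|W\|)}\big(\|v-\tilde v\|_\Lambda+|W-\tilde W|_*\big).
\end{equation}
By Fernique's theorem, $\|\W\|$ has Gaussian tails. We put $R_1=2C_1$ and
\[
\cO_0=\Big\{\sup_{s\leqslant1}\|\W_s\|_{H^3}\leqslant1\Big\}.
\]
On this event $u(1)\in X_{R_1}$, whatever the initial value.

\section{Control of the solution and of its characteristics}

A \emph{control} is a continuous path in $F=\bigoplus_{k\in\mathcal Z}F_k$ that starts at $0$. By \eqref{noise}, and because centred Gaussian measures charge every centred ball, each tube $\{\sup_t\|\W_t-h(t)\|_{H^3}<r\}$ around a control $h$ has positive probability.

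We measure the distance between states by
\[
d(u,\tilde u)=\|\p_x^{-1}\Lambda^{-1}(u-\tilde u)\|_\infty,
\]
where $\p_x^{-1}$ is the antiderivative with zero mean. On each $X_R$ this defines the $L^1$ topology. By Lemmas \ref{frozen}(d) and \ref{apriori}, on a fixed time interval the following properties are \emph{robust}, meaning that they persist under small uniform perturbations of $(Y_0,V)$:
\begin{itemize}
\item the final state is at $d$-distance less than $\delta$ from a given state;
\item every minimizer starts in a given open arc;
\item the endpoints of every minimizer differ by less than $\delta$.
\end{itemize}

\begin{lemma}\label{control}
Let $u_0\in X$, let $\psi\in L^\infty(\T)$ have zero mean, and let $\delta>0$. There are $\tau\in(0,\delta)$ and a control on $[0,\tau]$ such that $d(u(\tau),u_0+\psi)<\delta$ and $|\gamma(\tau)-\gamma(0)|<\delta$ for every minimizer.
\end{lemma}

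\begin{pf}
Call $\psi$ \emph{attainable} if this holds for all $u_0$ and $\delta$. Limits of attainable functions for $d$ are attainable. So are sums: concatenate two controls, choosing the second for the state reached by the first. Every $\psi\in F$ is attainable by $W(t)=t\psi/\tau$. Indeed, $u$ is then bounded independently of $\tau$, so $Y(\tau)-Y_0$ and $\gamma(\tau)-\gamma(0)$ are $O(\tau)$.

Suppose that all real multiples of a trigonometric polynomial $\zeta$ are attainable. We claim that $-\Lambda\p_x(\zeta^2/2)$ is attainable. The unforced solution starting from $u_0+\tau^{-1/2}\zeta$ is given by \eqref{HJ} with $y_0=\Lambda^{-1}(u_0-\kappa)$ and $V=\kappa+\tau^{-1/2}\zeta$. Since $\tau\rho^2$ is bounded, \eqref{ode} shows that $y$ is bounded on $[0,\tau]$, uniformly for small $\tau$. Hence $u=\tau^{-1/2}\zeta+O(1)$, and
\[
Y(\tau)=Y_0-\tfrac12\zeta^2+O(\sqrt\tau),\qquad \gamma(\tau)-\gamma(0)=O(\sqrt\tau).
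\]
Fix a small $\tau$. Steer $u_0$ very close to $u_0+\tau^{-1/2}\zeta$, let the solution evolve without force for time $\tau$, and then add $-\tau^{-1/2}\zeta$ approximately. By robustness, this proves the claim.

Now let all elements of $F_k$ and $F_l$ be attainable. Define real functions $\zeta_1,\zeta_2$ by $\zeta_1+i\zeta_2=Ae^{i(k\alpha x+s)}+e^{\mp il\alpha x}$, where $A,s\in\R$. Then
\[
\zeta_1^2+\zeta_2^2=A^2+1+2A\cos((k\pm l)\alpha x+s).
\]
Since $\Lambda\p_x$ is a bijection of each $F_j$ with $j\geqslant1$, all elements of $F_{k+l}$, and of $F_{|k-l|}$ if $k\neq l$, are attainable. As $\gcd\mathcal Z=1$, we obtain every $F_j$. The lemma follows by density.
\end{pf}

\begin{lemma}\label{sync}
(i) For every open arc $J\subset\T$ there is a tube of paths on $[0,1]$ with the following property. For $W$ in the tube and any $u_0\in X_{R_1}$, every minimizer on $[0,1]$ starts in $J$.

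(ii) For every $\delta>0$,
\[
\inf_{u_0\in X}P\big(u(2)\in X_{R_1},\ \|u(2)-\kappa\|_\Lambda<\delta\big)>0 .
\]
\end{lemma}

\begin{pf}
(i) Since $F$ is invariant under translations, we may assume that $J$ is centred at $0$. Consider the periodic shock-peakon \cite{ELY},
\[
u^*(t,x)=\frac{\sinh x}{(1+t)\cosh(L/2)},\qquad |x|<L/2 .
\]
Direct substitution shows that it is an unforced entropy solution with zero mean. By Lemma \ref{frozen}(b), its minimizers avoid the shock at interior times and solve $\dot\gamma=u^*(t,\gamma)$. Taking them in $[-L/2,L/2]$, we get
\[
\tanh\frac{\gamma(0)}2=(1+t)^{-1/\cosh(L/2)}\tanh\frac{\gamma(t)}2 .
\]
Thus, for large $t$, all minimizers on $[0,t]$ start in the middle half of $J$.

Use Lemma \ref{control}, with zero mean, to steer $0$ close to $u^*(0)$, and then let the solution evolve without force. By robustness, we obtain a control $h$ on some interval $[0,T]$ such that all minimizers for $(Y_0,V)=(0,h)$ start in $J$. The same holds for all $(Y_0,V)$ uniformly close to $(0,h)$.

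Let $\lambda>T$, and take the tube of radius $1$ around the control $\lambda h(\min\{\lambda t,T\})$. For $W$ in this tube and $u_0\in X_{R_1}$, the rescaled data $\lambda^{-1}(Y_0,\kappa+W(\cdot/\lambda))$ are within $C/\lambda$ of $(0,h)$ on $[0,T]$. For large $\lambda$, all minimizers on $[0,T/\lambda]$ therefore start in $J$. So do those on $[0,1]$, by restriction.

(ii) By the Markov property and the definition of $\cO_0$, it suffices to prove the bound at time $1$ for $u_0\in X_{R_1}$. The constant $\kappa$ is an unforced solution. Lemma \ref{control} and robustness thus give, for each such $u_0$, a control that is constant on $[1/2,1]$ and makes $d(u(1),\kappa)$ as small as we wish. This persists for initial values near $u_0$ and paths in a tube of radius at most $1/2$. For these paths, \eqref{Kb} applied on $[1/2,1]$ gives $u(1)\in X_{R_1}$, so $\|u(1)-\kappa\|_\Lambda$ is small as well. Finitely many such neighbourhoods cover the compact set $X_{R_1}$.
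\end{pf}

\section{Compensation of the nonlocal term by the noise}

Let $\cD$ be the linear span of the functions $\eta(t)e(x)$, where $\eta\in C_0^\infty(0,2)$ and $e$ is a trigonometric polynomial with zero mean. Let $\cD_0$ be the subspace obtained by requiring $e\in F$. By \eqref{noise}, $\cD_0$ is contained in the Cameron-Martin space of $\W$.

\subsection{Propagation of the noise to all modes}

For $R\geqslant1$, $W\in\mathbb W$ and $b\in\cD$, define
\[
N(b)=\limsup_{\eps\to0,\ W'\to W}\ \sup_{v\in X_R}\frac{\|S(v,W'+\eps b)-S(v,W')\|_1}{|\eps|}.
\]
Because the base point $W'$ is allowed to vary, the triangle inequality shows that $N$ is a seminorm. By \eqref{Lb}, $N(b)\leqslant C|b|_*$, with $C$ depending on $R$ and $W$.

\begin{lemma}\label{dense}
For almost every path $W$ of $\W$ and every $R$, the space $\cD_0$ is dense in $\cD$ for the seminorm $N$.
\end{lemma}

\begin{pf}
\emph{Step 1. A bracket estimate.} Let $e,f$ be trigonometric polynomials with zero mean, and let $Z,\eta\in C_0^\infty(0,2)$. Put
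\[
b=\dot Ze+\eta\,\Lambda\p_x(ef),\qquad I(t)=\int_0^t\dot ZW\,ds,\qquad \Delta=\|Z\|_\infty+\sup_t\|I(t)-\eta(t)f\|_{H^2}.
\]
We claim that
\begin{equation}\label{bracket}
N(b)\leqslant C\Delta,\qquad C=C(e,R,\|W\|).
\end{equation}
The quantity $\Delta$ is continuous in $W$, and all bounds below are locally uniform in $W$ and uniform in $v\in X_R$. We may therefore write $W$ in place of $W'$.

Let $Y$ be the solution for $(v,W)$, and write its drift as $a=a_0+W$, with $a_0=\kappa+3Gy$. Put $\theta=\eps Z(t)e(x)$. For small $\eps$ the map $x\mapsto x-\theta(t,x)$ is a diffeomorphism of $\T$, and we denote composition with it by $^\flat$. Define
\[
\hat Y=Y^\flat-\theta a_0-\eps eI,\qquad \hat u=\Lambda\p_x\hat Y+\kappa+W+\eps b,\qquad \tilde u=y^\flat+a .
\]
We show that $\hat Y$ almost solves \eqref{HJ} with the path $W+\eps b$. Below, $O(s)$ denotes a function whose $BV$ norm is at most $Cs$ for a.e.\ $t$, once $|\eps|$ is small enough in terms of $Z$, $\eta$ and $f$.

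By \eqref{univ}, $y$ is bounded in $BV$, and $a_0,a$ are bounded in $W^{2,\infty}$. Hence
\[
u^\flat=\tilde u+(a^\flat-a)=\tilde u+O(|\eps|\Delta).
\]
Since $\p_xY^\flat=(1-\p_x\theta)y^\flat$, we also have
\begin{align*}
\hat u&=\tilde u+\p_t\theta-y^\flat\p_x\theta+3G\p_x(Y^\flat-Y)-\Lambda\p_x(\theta a_0)+\eps\Lambda\p_x\big(e(\eta f-I)\big)\\
&=\tilde u+\p_t\theta+O(|\eps|\Delta).
\end{align*}
Next, $\eps e\dot I=W\p_t\theta$, and $\p_ta_0=-\p_x\mathrm p$ is bounded in $W^{1,\infty}$. Therefore
\[
\p_t\hat Y=-\tfrac12(u^\flat)^2-\tilde u\,\p_t\theta+\theta\,\p_x\mathrm p .
\]
The terms $\tilde u\,\p_t\theta$, which contain the large factor $\dot Z$, cancel in the sum
\[
\p_t\hat Y+\tfrac12\hat u^2=\tfrac12(\p_t\theta)^2+O(|\eps|\Delta).
\]
The function $\hat Y$ is Lipschitz and $\hat u=O(1)$. Moreover $\p_x\hat u$ is bounded above, because $\p_xy$ is and the change of variable is smooth and increasing. Finally, $\hat Y(0)=Y_0$ and $\hat Y(2)=Y(2)-\eps eI(2)$, with $\|I(2)\|_{H^2}\leqslant\Delta$. Comparing $\hat Y$ with the exact solution by Lemma \ref{stab}, we find
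\[
\|S(v,W+\eps b)-S(v,W)\|_1\leqslant C|\eps|\Delta+C\eps^2\|\dot Z\|_\infty^2 .
\]
This proves \eqref{bracket}.

\emph{Step 2. Choice of $Z$.} Let $f$ be one of the forced modes in \eqref{noise}, with coefficient $\sigma$ and Brownian motion $\beta$. Fix $\eta$, and fix $\psi\in C_0^\infty(0,1)$ with $\int\psi^2=1$. For $\tau=2/n$ and $0\leqslant j<n$, put $t_j=j\tau$, $\psi_j(t)=\psi((t-t_j)/\tau)$ and
\[
\xi_j=\int\psi_j\,d\beta,\qquad \Xi_j=\int\psi_j\,d\W=-\int\dot\psi_j\W\,dt,\qquad Z_n=-\frac1\sigma\sum_j\dot\eta(t_j)\,\xi_j\psi_j .
\]
Then $\|Z_n\|_\infty\leqslant C\max_j|\xi_j|\to0$ in probability, and
\[
I(t_k)=\frac1\sigma\sum_{j<k}\dot\eta(t_j)\,\xi_j\Xi_j .
\]
The variables $\xi_j\Xi_j$ are independent, with mean $\tau\sigma f$ and second moment $O(\tau^2)$ in $H^3$. By Doob's inequality, $\max_k\|I(t_k)-\eta(t_k)f\|_{H^3}\to0$ in probability. On $[t_j,t_{j+1}]$ the function $I$ varies by at most $C|\xi_j|\,\|\W\|$. Thus $\Delta\to0$ in probability, and almost surely along a subsequence.

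Discarding a null set, we may assume that $\inf_Z\Delta=0$ for each forced mode $f$ and each $\eta$ in a countable subset of $C_0^\infty(0,2)$ that is dense in $L^1(0,2)$.

\emph{Step 3. Induction.} Let $\mathcal E$ be the linear space of trigonometric polynomials $e$ with zero mean such that $\eta e$ lies in the $N$-closure of $\cD_0$ for all $\eta\in C_0^\infty(0,2)$. It contains $F$. If $e\in\mathcal E$, then $\dot Ze$ lies in this closure for every $Z$. By \eqref{bracket}, Step 2 and the bound $N\leqslant C|\cdot|_*$, it follows that $\Lambda\p_x(ef)\in\mathcal E$ for all $f\in F$. Products of elements of $F_k$ and $F_l$ span $F_{k+l}+F_{|k-l|}$. As $\gcd\mathcal Z=1$, we conclude that $\mathcal E$ contains every $F_j$ with $j\geqslant1$.
\end{pf}

\subsection{Coupling of nearby solutions}

\begin{lemma}\label{couple}
There is $q_0\in(0,1)$ with the following property. Let $R\geqslant1$ and $\delta>0$, and let $v_n,\tilde v_n\in X_R$ satisfy $0<\eps_n=\|v_n-\tilde v_n\|_\Lambda\to0$. After passing to a subsequence, there is a bounded measurable map $H$ from $\mathbb W$ to a finite-dimensional subspace of $\cD_0$ such that, for large $n$:

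(i) for every bounded measurable $f:\mathbb W\to\R$,
\[
|\E f(\W+\eps_nH(\W))-\E f(\W)|\leqslant C_H\,\eps_n\osc f;
\]

(ii) $\|S(v_n,\W)-S(\tilde v_n,\W+\eps_nH(\W))\|_1\leqslant\eps_n(\chi_n+D_n)$, where
\[
0\leqslant\chi_n\leqslant1,\qquad \limsup_n\E\chi_n\leqslant1-q_0,\qquad \limsup_n\E D_n^2\leqslant\delta^2 .
\]
\end{lemma}

\begin{pf}
Pass to a subsequence along which $v_n\to v$ in $X_R$ and $\eps_n^{-1}\Lambda^{-1}(v_n-\tilde v_n)$ converges weakly to a signed measure $\nu$. For a path $W$, let $(Y_n,a_n)$ and $(Y,a)$ be the solutions of \eqref{HJ} starting from $v_n$ and $v$. Let $\check Y_n$ solve the \emph{frozen} problem with drift $a_n$ and with the initial potential of $\tilde v_n$. Put
\[
w_n=\eps_n^{-1}(y_n-\check y_n),\qquad \chi_n=\|w_n(2)\|_1 .
\]
Lemma \ref{frozen}(a) gives $\|w_n(t)\|_1\leqslant1$. For each $W$, we have $Y_n,\check Y_n\to Y$ and $a_n\to a$ uniformly.

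\emph{Step 1. The frozen problem contracts.} Fix three disjoint open arcs $J_1,J_2,J_3$. Let $\cO_i$ be the event that $\W_{1+\cdot}-\W_1$ belongs to the tube of Lemma \ref{sync}(i) for $J_i$, and put
\[
m_{n,i}=\int_{J_i}|w_n(1)|\,dx,\qquad q_0=\tfrac13P(\cO_0)\min_{1\leqslant i\leqslant3}P(\cO_i).
\]
Fix a path in $\cO_0\cap\cO_i$. Then all minimizers of $Y$ on $[1,2]$ start in $J_i$.

Let $\bar Y_n(1)$ be the function that equals $\check Y_n(1)$ on $J_i$ and for which $\bar Y_n(1)-Y_n(1)$ is continuous on $\T$ and affine outside $J_i$. Then
\[
\|\p_x\bar Y_n(1)-y_n(1)\|_1\leqslant2\eps_nm_{n,i},\qquad \bar Y_n(1)\to Y(1)\ \text{uniformly}.
\]
Let $\bar Y_n$ solve the frozen problem on $[1,2]$ with drift $a_n$. By Lemma \ref{frozen}(d), for large $n$ all minimizers of $\bar Y_n$ and of $\check Y_n$ on $[1,2]$ start in $J_i$. The two initial values agree there, so \eqref{LO} gives $\bar Y_n(2)=\check Y_n(2)$. By Lemma \ref{frozen}(a), $\chi_n\leqslant2m_{n,i}$.

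Consequently, for each path and all sufficiently large $n$,
\[
1-\chi_n\geqslant\frac13\sum_{i=1}^3\mathbf 1_{\cO_0}\mathbf 1_{\cO_i}(1-2m_{n,i})_+ .
\]
Each $\cO_i$ is independent of $(\mathbf 1_{\cO_0},m_{n,i})$. Also $\sum_im_{n,i}\leqslant1$, so $\sum_i(1-2m_{n,i})_+\geqslant1$. Bounded convergence gives $\limsup_n\E\chi_n\leqslant1-q_0$.

\emph{Step 2. Compensation for a fixed path.} For $h\in\cD_0$ define
\[
D_n(W,h)=\eps_n^{-1}\|\check y_n(2)-S(\tilde v_n,W+\eps_nh)\|_1,\qquad D(W,h)=\limsup_nD_n(W,h).
\]
We claim that $\inf_hD(W,h)=0$ for every path $W$ as in Lemma \ref{dense}.

Since $a_n=3G\check y_n+\kappa+W+\eps_nb_n$ with $b_n=3Gw_n$, the function $\check Y_n$ solves the full equation \eqref{HJ} with the path $W+\eps_nb_n$. By Lemma \ref{frozen}(b),(c), the velocities $\check u_n=\check y_n+a_n$ and their one-sided Lipschitz constants are bounded uniformly in $n$ and $t$. The difference $Y_n-\check Y_n$ is transported by the field $(u_n+\check u_n)/2$, which converges to $u$ in $L^1$. By Lemma \ref{transport}, $w_n(t)$ converges weakly to the image $\nu_t$ of $\nu$ under $\Phi^u_t$. The operator $G$ is compact from measures to $W^{1,1}$. Hence $|b_n-b|_*\to0$, where $b(t)=3G\nu_t$ has zero mean.

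For any $b'\in\cD$, Lemma \ref{stab} compares $\check y_n(2)$ with $S(\tilde v_n,W+\eps_nb')$. The definition of $N$, with $W'=W+\eps_nh$, compares the latter with $S(\tilde v_n,W+\eps_nh)$. Thus
\[
D(W,h)\leqslant C(R,W)\,|b-b'|_*+N(b'-h).
\]
Choose $b'$ to make the first term small, and then $h$ by Lemma \ref{dense}. This proves the claim.

\emph{Step 3. Choice of $H$.} Put $\Gamma=e^{C_1(2+R+\|W\|)}$, which has moments of all orders. By \eqref{Lb}, whenever $\eps_n\|h\|,\eps_n\|h'\|\leqslant1/2$,
\begin{equation}\label{Dn}
D_n(W,0)\leqslant1+\Gamma,\qquad |D_n(W,h)-D_n(W,h')|\leqslant\Gamma|h-h'|_* .
\end{equation}
The same bounds hold for $D$, which is measurable in $W$. Let $(h_j)$ be a sequence dense in $\cD_0$ for $|\cdot|_*$. By Step 2, there is almost surely a first index $j(W)$ with $D(W,h_j)<\delta/2$. Set $H_0(W)=h_{j(W)}$ if $j(W)\leqslant j_0$, and $H_0(W)=0$ otherwise. For large $j_0$ we have $\E D(\W,H_0)^2<\delta^2$.

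Take a basis $k_1,\dots,k_s$ of $\operatorname{span}\{h_j:j\leqslant j_0\}$ that is orthonormal in the Cameron-Martin space. Then $\W=\sum_i\xi_ik_i+\W^\perp$, where $\xi$ is a standard Gaussian vector independent of $\W^\perp$. View $H_0$ as a bounded function of $(\xi,\W^\perp)$ with values in $\R^s$, and let $H$ be its mollification in $\xi$. Then $H$ and $\nabla_\xi H$ are bounded, and $H\to H_0$ almost surely as the mollification radius tends to zero. By \eqref{Dn} and dominated convergence, we can fix the radius so that $\E D(\W,H)^2<\delta^2$. Now (ii) holds with $D_n=D_n(\W,H)$, by \eqref{Dn} and the reverse Fatou lemma.

Finally, fix $\W^\perp$. For small $\eps$, the map $\xi\mapsto\xi+\eps H$ is a diffeomorphism of $\R^s$, and a change of variables gives
\[
\E f(\W)=\E\Big[f(\W+\eps H)\,\det(1+\eps\nabla_\xi H)\,e^{-\eps\xi\cdot H-\eps^2|H|^2/2}\Big].
\]
The factor multiplying $f$ differs from $1$ by $O(\eps)$ in $L^1(\Omega)$. This gives (i).
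\end{pf}

\section{Convergence to the stationary measure}

\subsection{A spectral gap}

Write $\cP=\cP_2$ and $R_W=C_1(2+\|\W\|)$. Choose $\eta_0>0$ with $\eta_0\,\E e^{(C_1+1)R_W}\leqslant q_0/4$. For a Borel function $\phi$ on $X$, let $\Lip_R\phi$ be its Lipschitz constant on $X_R$ for the norm $\|\cdot\|_\Lambda$, and set
\[
\Pi(R)=1+\eta_0e^{(C_1+1)R},\qquad [\phi]=\sup_{R\geqslant1}\frac{\Lip_R\phi}{\Pi(R)} .
\]

\begin{lemma}\label{LY}
Let $\vartheta=1-q_0/4$. There is $C_2>0$ such that every bounded $\phi$ with $[\phi]<\infty$ satisfies
\[
[\cP\phi]\leqslant\vartheta[\phi]+C_2\osc\phi .
\]
\end{lemma}

\begin{pf}
By \eqref{Kb} and \eqref{Lb},
\[
\Lip_R\cP\phi\leqslant[\phi]\,\E\big(\Pi(R_W)e^{C_1(1+R+\|\W\|)}\big)\leqslant Ce^{C_1R}[\phi].
\]
For $R$ beyond some $R_*\geqslant1$, this is at most $\vartheta\Pi(R)[\phi]$. Since $\Pi\geqslant1$, it remains to show that $\Lip_{R_*}\cP\phi\leqslant\vartheta[\phi]+C_2\osc\phi$.

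Suppose that no such $C_2$ exists. Then there are functions $\phi_n$ and points $v_n\neq\tilde v_n$ of $X_{R_*}$ such that, with $\eps_n=\|v_n-\tilde v_n\|_\Lambda$,
\begin{equation}\label{contra}
|\cP\phi_n(v_n)-\cP\phi_n(\tilde v_n)|>\eps_n\big(\vartheta[\phi_n]+n\osc\phi_n\big).
\end{equation}
As $X_{R_*}$ is convex, we may subdivide the segment from $v_n$ to $\tilde v_n$ and assume that $\eps_n\to0$. Apply Lemma \ref{couple}, with $\delta$ chosen so that $\delta\,(\E\,\Pi(R_W)^2)^{1/2}\leqslant q_0/4$.

For large $n$, the two coupled solutions lie in $X_{R_W}$ at time $2$. The shift $H$ vanishes at that time, so their $\|\cdot\|_\Lambda$-distance is at most $\eps_n(\chi_n+D_n)$. Hence the left side of \eqref{contra} is at most
\[
\eps_n\Big(C_H\osc\phi_n+[\phi_n]\,\E\big(\Pi(R_W)(\chi_n+D_n)\big)\Big).
\]
The upper limit of the expectation is at most $(1-q_0)+q_0/4+q_0/4<\vartheta$. This contradicts \eqref{contra} for large $n$.
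\end{pf}

\begin{pf}[Proof of Theorem \ref{main}]
Existence, uniqueness and the Markov property were proved in Section 3.

Let $\delta=(1-\vartheta)/(4C_2)$. By Lemma \ref{sync}(ii), there is $q\in(0,1)$ such that, from any initial value, $u(2)$ lies with probability at least $q$ in a fixed subset of $X_{R_1}$ of diameter at most $\delta/\Pi(R_1+1)$. Hence
\[
\osc\cP\phi\leqslant(1-q)\osc\phi+q\delta[\phi].
\]
Put $\lambda=q/(2C_2)$. Adding $\lambda$ times the inequality of Lemma \ref{LY} gives
\begin{equation}\label{gap}
\osc\cP\phi+\lambda[\cP\phi]\leqslant\Big(1-\frac q2\Big)\osc\phi+\frac{1+\vartheta}2\,\lambda[\phi].
\end{equation}
Thus $\cP$ strictly contracts the seminorm $\osc\phi+\lambda[\phi]$.

If $\phi$ is $1$-Lipschitz, then $\osc\cP\phi+[\cP\phi]\leqslant C$ by \eqref{Kb} and \eqref{Lb}. Iterating \eqref{gap}, and using that the semigroup does not increase oscillation, we obtain $\osc\cP_t\phi\leqslant Ce^{-ct}$ for $t\geqslant2$. Consequently,
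\begin{equation}\label{cauchy}
|\cP_t\phi(u_0)-\cP_{t+s}\phi(\tilde u_0)|\leqslant Ce^{-ct},\qquad u_0,\tilde u_0\in X,\quad s\geqslant0 .
\end{equation}

By \eqref{Kb} on $[t-2,t]$ and Fernique's theorem, $\E e^{cK(u(t))^2}\leqslant C$ for $t\geqslant2$. Since the sets $X_R$ are compact, the laws of $u(t)$ are tight. By \eqref{cauchy}, they converge to a measure $\mu$ that does not depend on $u_0$. It satisfies the same moment bound, and it is stationary by the Feller property. Letting $s\to\infty$ in \eqref{cauchy} gives \eqref{mix}. Integrating \eqref{mix} against any stationary measure shows that this measure equals $\mu$.
\end{pf}

\subsection{Statistics of the shocks}

\begin{pf}[Proof of Theorem \ref{stat}]
(i) The shifts of the event $\cO_0\cap\cO_1$ to the intervals $[2j,2j+2]$ are independent and have the same positive probability. Outside an event of probability at most $Ce^{-ct}$, one of them occurs with $2j+2\leqslant t$. Then all minimizers on $[0,t]$ lie in the proper arc $J_1$ at time $2j+1$.

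If $u(t)\in BV$ had no jump, it would be continuous. By Lemma \ref{frozen}(b), the minimizer $\gamma_x$ ending at $x$ would then be determined by Hamilton's equations with final data continuous in $x$. The map $x\mapsto\gamma_x(2j+1)$ would be a continuous circle map of degree one, and hence surjective. This is a contradiction. The assertion about $\mu$ follows by stationarity.

(ii) Let $u$ be the stationary solution. For a trigonometric polynomial $\varphi$, the functional
\[
u\longmapsto\int_\T\int_\T\varphi(\ell)\,u(x+\ell)\,(\Lambda^{-1}u)(x)\,dx\,d\ell
\]
depends on finitely many Fourier modes, so It\^o's formula applies. The operator $\Lambda$ is symmetric and commutes with translations. The nonlinearity therefore contributes the integral against $\varphi(\ell)$ of the distribution
\[
\frac12\,\p_\ell\int_\T\big(u(x+\ell)u(x)^2-u(x+\ell)^2u(x)\big)\,dx=\frac16\,\p_\ell\int_\T(\delta_\ell u)^3\,dx .
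\]
The It\^o correction is $\int\varphi B\,d\ell$. By stationarity, the left side of \eqref{45} has derivative $-6B$. It is continuous and vanishes at $\ell=0$, which proves \eqref{45}.

For $u\in BV$, the quotient $\ell^{-1}\int(\delta_\ell u)^3dx$ is bounded by $4\|u\|_{BV}^3$ and tends to the sum of the cubes of the jumps as $\ell\downarrow0$. All jumps are negative, so dominated convergence gives \eqref{balance}.

(iii) The upper bounds follow from $\|\delta_\ell u\|_1\leqslant\ell\|u\|_{BV}$, H\"older's inequality and the moment bound for $\mu$. Since $B(0)>0$, \eqref{45} gives $S_3(\ell)\geqslant c\ell$ for small $\ell$. For $r\geqslant1$ with $r\neq3$, choose $r'\geqslant1$ on the other side of $3$. Interpolating $S_3$ between $S_r$ and $S_{r'}\leqslant C\ell$ gives $S_r\geqslant c_r\ell$.

For $r<1$, we use that $\delta_\ell u$ has zero mean and that $(\delta_\ell u)_+\leqslant K(u)\ell$. By the Cauchy-Schwarz inequality,
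\[
c\ell\leqslant\tfrac12S_1(\ell)=\int_X\int_\T(\delta_\ell u)_+\,dx\,d\mu\leqslant C\,S_r(\ell)^{1/2}\,\ell^{1-r/2}.
\]
Hence $S_r(\ell)\geqslant c_r\ell^r$.
\end{pf}

\begin{remark}
Some forcing is necessary for Theorem \ref{main}. If $\W=0$ and $\kappa\neq0$, the constant $\kappa$ and the translates of a periodic peakon with mean $\kappa$ carry different stationary measures. If the noise acts only on wave numbers with a common divisor greater than one, our argument does not decide uniqueness. The results concern bounded data on the circle and do not address the uniqueness question for unbounded data on the line raised in \cite{ACC}.
\end{remark}

\end{document}
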